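# Nuclear Depolarization in Nano-Cavities with Fluctuating Dipolar Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** If the dipolar couplings of $N$ spins $\frac12$ in a nano-cavity are replaced by their motional average $g$, the polarization of one initially polarized spin is known exactly: it rests on a non-ergodic plateau near $1/3$, interrupted by periodic pulses. We solve the problem with the fluctuations of the individual couplings retained. They are treated in the extreme narrowing limit and have an arbitrary rate $R$ per pair; single-spin relaxation at an arbitrary rate $\lambda$ is also allowed. Although the total spin is no longer conserved, the Laplace transform of every polarization is given, for every $N$, by an explicit finite continued fraction. For $N\to\infty$ and $\nu=NR+\lambda\ll g\sqrt N$, we prove a closed formula that holds uniformly in time. The plateau decays on the time scale $1/\nu$, whereas the pulses decay at the much larger rate $N^2R/5+N\lambda/2$. The pulses therefore disappear at a noise level of order $N^{3/2}$ times lower than the level $g\sqrt N$ below which the plateau forms.

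## 1. Introduction

Whether a polarization placed on one nucleus is eventually shared by all nuclei is a simple test of ergodicity in a spin system. A gas in a non-spherical nano-cavity allows this test to be carried out analytically, because rapid molecular motion gives all pairs the same mean dipolar coupling $g$ [1]. Fel'dman and Rudavets [2] solved the resulting model for every $N$. They found that the first spin keeps about one third of its polarization, except during short pulses separated by $2\pi/g$, and they proposed to measure the cavity by means of these pulses. They named the inclusion of the real dipolar interactions as the main remaining task.

Other exact results for equal couplings concern the limit $N\to\infty$ [3], classical spins [4] and central spin models [5]. They rely on the conservation of the total spin. So do the treatments of fluctuating cavities [2, 6], in which all couplings vary together. Spin-lattice relaxation in nano-cavities has been studied by the spin temperature method [7], which does not follow an individual spin. For open systems, permutation symmetry is known to reduce the master equation to polynomial size [8], and it has recently been used to find the spectral gap of a thermalizing generator for the mean-field Heisenberg model [9].

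The closest result on the decay of the plateau comes from a classical model, a vector precessing in a Gaussian Markov field [10]. Wilkinson and Pumir [11] showed that for a slowly varying field its correlation decays at $(\sqrt{17}-1)/2$ times the relaxation rate of the field. That model has no parameter $N$ and no pulses.

Real couplings fluctuate pair by pair, and this changes the total spin. To our knowledge, the polarization dynamics has not been solved in that case. We give the exact solution for every $N$ and every noise strength, with the problem of [2] as its zero-noise case. We then derive the damping law of the pulses and prove that the plateau of the quantum system follows the classical law of [11].

Section 2 sets up the master equation, and Section 3 solves it. Section 4 treats large clusters, the pulses and the plateau. Section 5 compares the results with those for constant couplings. The large-$N$ formula is proved in the Appendix.

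## 2. Master Equation for Nuclear Spins in Nano-Cavity

The motionally averaged Hamiltonian in a strong field is [2]

$$
\overline H=\omega I_z+\frac g2(\zeta+1)I_z^2-\frac g2\,\mathbf I^2,\qquad \mathbf I=\frac12\sum_{i=1}^N\boldsymbol\sigma_i ,\tag{1}
$$

with $\zeta=2$ for dipolar forces. We take $N\ge2$ and $g>0$; the sign of $g$ will not matter.

The instantaneous interaction of a pair is $\sum_{ab}B_{ab}I_{ia}I_{jb}$, where $B_{ab}=\gamma^2\hbar r^{-3}(\delta_{ab}-3r_ar_b/r^2)$. Let $E^1,\dots,E^5$ be an orthonormal basis of real symmetric traceless $3\times3$ matrices. The fluctuating part of the interaction is

$$
\delta H(t)=\frac12\sum_{i<j}\sum_{\mu}\delta B^\mu_{ij}(t)\,T^\mu_{ij},\qquad T^\mu_{ij}=\frac12\sum_{ab}E^\mu_{ab}\sigma_{ia}\sigma_{jb}.\tag{2}
$$

We make the usual assumptions of dipolar relaxation theory in fluids [12].

1. The correlation time is much shorter than all spin time scales, including $1/\omega$. The estimate in [2] is $10^{-11}$ s.
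2. The fluctuations are isotropic. They come mainly from close encounters, which are insensitive to the shape of the cavity.
3. Different pairs are uncorrelated. For independently moving molecules, two pairs sharing a molecule are correlated only through the cavity-averaged field at that molecule. In an ellipsoid this field is uniform outside a thin wall layer.

Accordingly, the $\delta B^\mu_{ij}$ are taken to be independent white noises with correlation $\frac85R\,\delta(t-t')$. We also let each spin relax isotropically at a rate $\lambda$. A noise-averaged operator then obeys

$$
\dot A=i[\overline H,A]-\mathcal DA,\qquad \mathcal D=\lambda\hat k+\sum_{i<j}\mathcal D_{ij},\qquad \mathcal D_{ij}A=\frac R5\sum_\mu[T^\mu_{ij},[T^\mu_{ij},A]].\tag{3}
$$

Here $\hat k$ multiplies a product of Pauli matrices on $k$ distinct spins by its *size* $k$. Equation (3) defines the model, and no further physical approximation is made. With $\langle A,B\rangle=2^{-N}\mathrm{tr}\,A^\dagger B$, the polarizations are

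$$
P_n(t)=\langle\sigma_{nz},A(t)\rangle,\qquad A(0)=\sigma_{1z}.\tag{4}
$$

We first diagonalize $\mathcal D_{ij}$. The operator $T^\mu_{ij}$ annihilates the singlet of the pair and acts as $-E^\mu$ on the triplet in its Cartesian basis. Completeness gives

$$
\sum_\mu E^\mu AE^\mu=\tfrac12(A^T+\mathrm{tr}A)-\tfrac13A,\qquad \sum_\mu(E^\mu)^2=\tfrac53 .
$$

The sum of double commutators thus maps a triplet matrix $A$ to $4A-A^T-\mathrm{tr}A$, and it multiplies singlet–triplet operators by $5/3$. The eigenvalues follow.

| Pair operator | Eigenvalue of $\mathcal D_{ij}$ |
|---|---|
| $1,\ \boldsymbol\sigma_i\cdot\boldsymbol\sigma_j$ | $0$ |
| $\boldsymbol\sigma_i+\boldsymbol\sigma_j$ | $R$ |
| $\boldsymbol\sigma_i-\boldsymbol\sigma_j,\ \boldsymbol\sigma_i\times\boldsymbol\sigma_j$ | $R/3$ |
| $T^\mu_{ij}$ | $3R/5$ |

Let $\Pi_{ij}$ exchange the labels $i,j$ in an operator. Let $n_i$ equal 1 on products containing a Pauli matrix of spin $i$, and 0 on other products. Let $\mathbf L_i$ be the spin-1 generator that rotates the vector index of this Pauli matrix. Since $\mathbf L_i\cdot\mathbf L_j=-2,-1,1$ on two-spin products of rank $0,1,2$, the table is equivalent to

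$$
\frac{\mathcal D_{ij}}R=\frac13(n_i-n_j)^2(2+\Pi_{ij})+\frac1{15}n_in_j(7-\Pi_{ij})+\frac15\mathbf L_i\cdot\mathbf L_j .\tag{5}
$$

The noise therefore conserves the size of an operator, and the size will take the place of the total spin in labelling our basis.

## 3. Polarization Dynamics

The operator $A(t)$ commutes with $I_z$ at all times, so the first two terms of (1) drop out. The generator commutes with permutations of the spins. The symmetric part of $\sigma_{1z}$ is $N^{-1}\sum_n\sigma_{nz}$, and it decays at the rate $1/T_1=(N-1)R+\lambda$. The remainder has squared norm $1-1/N$. If $Q(t)$ is its normalized autocorrelation function, then

$$
P_1=\frac{e^{-t/T_1}}N+\frac{N-1}NQ,\qquad P_n=\frac{e^{-t/T_1}-Q}N\quad(n\ge2).\tag{6}
$$

To find $Q=P_1-P_2$, we project out all operators symmetric in the $N$ spins. The sign $\equiv$ denotes equality after this projection.

Put $\boldsymbol\Sigma=2\mathbf I_B=\sum_{n\ge2}\boldsymbol\sigma_n$. Since $A(t)$ is symmetric in the spins $2,\dots,N$, it commutes with $\mathbf I_B^2$, which is a linear combination of their permutations. Hence

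$$
\dot A=(\Omega\mathcal M-\mathcal D)A,\qquad \Omega=\frac g2,\qquad \mathcal MA=-\frac i2[\boldsymbol\sigma_1\cdot\boldsymbol\Sigma,A].\tag{7}
$$

We work with symmetrized Pauli products, as in studies of operator growth [13], and encode them by polynomials in a vector $\mathbf q$. To the monomial $f=q_{a_1}\cdots q_{a_j}$ assign the operator $\hat f=\sum\sigma_{i_1a_1}\cdots\sigma_{i_ja_j}$, summed over distinct $i_1,\dots,i_j\ge2$, and extend linearly. Thus $\hat f=0$ for $j\ge N$. In a product with $\Sigma_a$, the new Pauli matrix falls either on a new spin or on one already present. For homogeneous $f$ of degree $j$, the rule $\sigma_a\sigma_b=\delta_{ab}+i\epsilon_{abc}\sigma_c$ gives

$$
\tfrac12\{\Sigma_a,\hat f\}\ \leftrightarrow\ q_af+(N-j)\partial_af,\qquad [\Sigma_a,\hat f]\ \leftrightarrow\ -2i(\mathbf q\times\nabla)_af .
$$

Write $(f_0,\mathbf f)$ for $\hat f_0+\boldsymbol\sigma_1\cdot\hat{\mathbf f}$. If $\mathbf f$ has degree $j$, these rules yield

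$$
\mathcal M(f_0,\mathbf f)=\bigl(-\mathbf q\cdot(\nabla\times\mathbf f),\ \ \mathbf q\times\mathbf f+(N-j)\nabla\times\mathbf f-\mathbf q\times\nabla f_0\bigr).\tag{8}
$$

Let $\mathbf e$ be the unit vector along $z$ and $q=|\mathbf q|$. Define three families of operators, with their sizes $k$:

$$
\begin{aligned}
X_m&=(0,\ q^{2m}\,\mathbf q\times\mathbf e), & 2\le k&=2m+2\le N,\\
Y_m&=(0,\ q^{2m}\mathbf e-q^{2m-2}q_z\mathbf q), & 3\le k&=2m+1\le N,\\
Z_m&=(0,\ \nabla(q_zq^{2m})), & 1\le k&=2m+1\le N-1.
\end{aligned}\tag{9}
$$

Operators outside these ranges are read as zero. The initial operator is $Z_0$. The sum $Z_m+(q_zq^{2m},0)$ is symmetric in all spins, so $(q_zq^{2m},0)\equiv-Z_m$.

Denote the vector fields in (9) by the same letters. Their curls are

$$
\nabla\times Z_m=0,\qquad \nabla\times Y_m=(2m+1)X_{m-1},\qquad \nabla\times X_m=-\frac{2Z_m+2m(2m+3)Y_m}{2m+1}.
$$

Also $\mathbf q\times Z_m=\mathbf q\times Y_m=X_m$, $\mathbf q\times X_m=-Y_{m+1}$ and $\mathbf q\cdot(\nabla\times X_m)=-2q_zq^{2m}$. Substitution into (8) gives

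$$
\begin{aligned}
\mathcal MZ_m&=X_m,\\
\mathcal MY_m&=X_m+(2m+1)(N-2m)X_{m-1},\\
\mathcal MX_m&\equiv-Y_{m+1}-\frac{2N}{2m+1}Z_m-\frac{2m(2m+3)(N-2m-1)}{2m+1}Y_m .
\end{aligned}\tag{10}
$$

The key point is that each operator (9) is also an eigenvector of $\mathcal D$. To see this, consider an object with $k$ labels that is symmetric in the last $k-1$ and whose full symmetrization vanishes. The sum of all transpositions multiplies it by $\binom{k-1}2-1=\binom k2-k$.

We use this observation twice. Applied to the $N$ spin labels, it gives $\sum_{i<j}\Pi_{ij}\equiv\binom N2-N$. It also applies to the $k$ vector indices of $X_m$ and $Y_m$, whose symmetrization vanishes because $\mathbf q\cdot\mathbf f=0$. The coefficient tensor of $Z_m$ is fully symmetric, because $\mathbf f$ is a gradient. Set $\eta=1$ for $X_m,Y_m$ and $\eta=0$ for $Z_m$. Then

$$
\sum_{i<j}n_in_j\Pi_{ij}=\binom k2-\eta k,\qquad \sum_{i<j}(n_i-n_j)^2\Pi_{ij}\equiv k(N-k)-N+\eta k .\tag{11}
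$$

The second relation follows from $\sum\Pi_{ij}$ by subtracting the first and the $\binom{N-k}2$ exchanges that act trivially. Each operator (9) is a component of a vector, so $\sum_{i<j}\mathbf L_i\cdot\mathbf L_j=\frac12(2-2k)$. Summing (5), we obtain the eigenvalues of $\mathcal D$:

$$
d_k=\lambda k+R\Bigl(Nk-\frac45k^2-\frac N3+\frac15\Bigr)\quad\text{for }X_m,Y_m;\qquad d_k'=d_k-\frac25Rk\quad\text{for }Z_m.\tag{12}
$$

The projected operators (9) are nonzero: $X_m$ and $Y_m$ are unchanged by the projection, and $\mathcal MZ_m=X_m\neq0$ although $\mathcal M$ annihilates symmetric operators. They are mutually orthogonal, since any two differ in size or in the eigenvalue of the first sum in (11). After normalization, $\mathcal M$ is therefore a real antisymmetric matrix. The square of each entry is minus the product of the two corresponding coefficients in (10).

The graph of this matrix is a comb. Its backbone $X_0,Y_1,X_1,Y_2,\dots$ has one site for each size $k=2,\dots,N$. The tooth $Z_m$, of odd size $k$, is attached to the backbone site $k+1$ with squared matrix element $a_k$. The backbone sites $k$ and $k+1$ are joined with squared matrix element $b_k$. Explicitly,

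$$
a_k=\frac{2N}k,\qquad b_k=\begin{cases}(k+1)(N-k),&k\text{ even},\\ (k-1/k)(N-k),&k\text{ odd}.\end{cases}\tag{13}
$$

We now take the Laplace transform $\tilde Q(p)=\int_0^\infty e^{-pt}Q\,dt$ and eliminate the sites one at a time, starting at $k=N$. This gives

$$
\boxed{\ \tilde Q(p)=\frac1{p+d_1'+2N\Omega^2G_2},\qquad \frac1{G_k}=p+d_k+\Omega^2b_kG_{k+1}+\frac{\Omega^2a_{k-1}}{p+d'_{k-1}}\ }\tag{14}
$$

for $2\le k\le N$, where the last term is present only for even $k\ge4$. The recursion terminates because $b_N=0$.

Equations (6) and (12)–(14) are our exact solution, valid for all $N$, $g$, $\zeta$, $R\ge0$ and $\lambda\ge0$. The reduction to the comb also holds for a time-dependent $g$.

For example, at $\lambda=0$ one finds $Q=e^{-Rt/3}\cos gt$ for two spins. For three spins,

$$
Q=\frac13e^{-Rt}+\frac23e^{-3Rt/2}\Bigl(\cos wt+\frac R{2w}\sin wt\Bigr),\qquad w=\frac12\sqrt{9g^2-R^2}.
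$$

## 4. Discussion

### 4.1 Polarization Dynamics in Large Clusters

For $R=\lambda=0$, the formulas of [2] for even and odd $N$ can both be written as $Q=\frac13+C_N(\tau)$, where $\tau=gt/2$ and

$$
\begin{aligned}
C_N(\tau)&=\frac{2^{1-N}}{3(N-1)}\sum_{j=0}^N\binom Nj\bigl[(N-2j)^2-1\bigr]\cos\bigl((N-2j)\tau\bigr)\\
&=\frac23\cos^{N-2}\!\tau\,\bigl[1-(N+1)\sin^2\tau\bigr].
\end{aligned}\tag{15}
$$

The sum is evaluated by applying $-\partial_\tau^2-1$ to $\cos^N\tau$. The two examples above reduce to (15) at $R=0$.

The noise acts differently on the two terms of $Q$. Put

$$
\nu=NR+\lambda,\qquad \nu_1=\tfrac23NR+\lambda .
$$

The Appendix proves the following statement.

*Let $N\to\infty$, and let $g,R,\lambda$ depend on $N$ in any way such that $\nu/(g\sqrt N)\to0$. Then*

$$
P_1(t)=\frac13e^{-\nu_1t}F(\nu t)+e^{-\Phi(t)}C_N(gt/2)+o(1)\tag{16}
$$

*uniformly for $0\le t<\infty$. Here*

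$$
\Phi(t)=N^2R\Bigl(\frac t5-\frac{\sin gt}{10g}-\frac{\sin2gt}{20g}\Bigr)+\frac{N\lambda}2\Bigl(t-\frac{\sin gt}g\Bigr),\tag{17}
$$

$$
F(x)=\frac{\Gamma\bigl(\frac{\ell+3}2\bigr)^2}{\Gamma(\frac32)\,\Gamma(\ell+\frac32)}\;e^{-\ell x}\,{}_2F_1\Bigl(\frac\ell2,\frac\ell2;\ell+\frac32;e^{-2x}\Bigr),\qquad \ell=\frac{\sqrt{17}-1}2 .\tag{18}
$$

Gauss's summation formula gives $F(0)=1$. The hypothesis says only that relaxation is slow compared with the initial drop of $P_1$, which lasts about $1/(g\sqrt N)$.

### 4.2 Damping of the Pulses

At $t_m=2\pi m/g$, the second term of (16) gives the pulse height

$$
(-1)^{mN}\,\frac23\exp\Bigl[-\Bigl(\frac{N^2R}5+\frac{N\lambda}2\Bigr)t_m\Bigr].\tag{19}
$$

For purely dipolar noise the damping rate is thus $N/(5T_1)$ to leading order. For purely single-spin noise it is $N/(2T_1)$.

The factor $N$ reflects the general relation between decoherence and operator size [14]. Between two pulses, the oscillating part of $A(t)$ travels to the far end of the comb and back, with size close to $N\sin^2\tau$. The function $\Phi$ is the integral of the leading part of (12) along this path.

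The plateau forms whenever $\nu\ll g\sqrt N$, but pulses of appreciable height need $\nu\lesssim g/N$. Take the values $N=500$ and $g=2\pi\cdot5.3\ \mathrm s^{-1}$ quoted in [6] for a $45\ \mathrm{nm}^3$ cavity, with $\lambda=0$. The plateau requires only $T_1\gg1$ ms, while the exponent in (19) for the first pulse is about $-19\ \mathrm s/T_1$.

At fixed concentration, shape and $T_1$, we have $N\propto V$ and $g\propto1/V$, so this exponent grows as $V^2$. This limits the volumes that can be measured by the pulse method of [2].

### 4.3 Decay of the Non-Ergodic Plateau

For $\nu t\gg1$, the first term of (16) is proportional to

$$
\exp\Bigl[-\Bigl(\nu_1+\frac{\sqrt{17}-1}2\,\nu\Bigr)t\Bigr].\tag{20}
$$

The number $\ell$ is the exponent found for the classical random-field model in [11], and we claim no novelty for $F$ as a property of that model. What (16) adds is that this law governs the quantum $N$-spin system, with the rates $\nu$ and $\nu_1$ fixed by the pair interaction. It does so even when many pulses occur first.

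For $g=0$, Eq. (14) gives $Q=e^{-(\nu_1-R)t}$. Hence the mean coupling that creates the plateau also accelerates the final loss of memory. For $\lambda=0$ the rate in (20) exceeds $\nu_1$ by the factor $(1+3\sqrt{17})/4\approx3.34$, whatever the size and shape of the cavity within the range of (16).

## 5. Conclusion

We have solved the depolarization problem for $N$ spins with a common mean coupling, independently fluctuating dipolar couplings and single-spin relaxation. Two differences from the model with constant couplings follow.

(1) The plateau has a finite lifetime of order $T_1$. In contrast, fluctuations of the cavity as a whole leave it intact forever [2].

(2) The pulses have a lifetime of order $T_1/N$. No single relaxation factor multiplying the noiseless solution can describe both the plateau and the pulses.

These results hold within the master equation (3). Anisotropic or slow fluctuations, and the static couplings of a solid, are not covered. The error in (16) is additive, and we have obtained a convergence rate only for its pulse term. Equation (14) is exact at every $N$.

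## Appendix. Derivation of Eq. (16)

We assume $N\ge8$ and $\nu>0$, since the case $\nu=0$ follows from (15). The letter $C$ denotes absolute constants. We write $s=\sin\tau$, $c=\cos\tau$ and $\mathcal G=\Omega\mathcal M-\mathcal D$. Let $\psi_0$ be the normalized site $Z_0$. Then $Q=\langle\psi_0,e^{t\mathcal G}\psi_0\rangle$ and $|P_1-Q|\le2/N$.

Put $h(k)=\nu k-\frac45Rk^2$. On $[0,N]$ we have $h(k)\ge\nu k/5$ and $|h'|\le\nu$. Each rate $d$ in (12) satisfies

$$
|d-h(k)|\le\nu,\qquad \nu k/10\le d\le\nu k .\tag{A.1}
$$

For the lower bound, note that $1-\frac{4k}{5N}-\frac1{3k}-\frac2{5N}$ is concave in $k$ and exceeds $1/10$ at $k=1$ and $k=N$. Since $\mathcal M$ is antisymmetric, it follows that $\|e^{t\mathcal G}\|\le e^{-\nu t/10}$.

By (15), $\psi_0$ has spectral weights $w_n$ at the eigenvalues $in$ of $\mathcal M$, with integer $n$, and

$$
w_0=\tfrac13+O(N^{-1}),\qquad w_{\pm1}=0,\qquad \sum_{n\ne0}\frac{w_n}{n^2}\le\frac1N .\tag{A.2}
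$$

By (13), $\|\mathcal M\psi_0\|^2=2N$ and $\|\mathcal M^2\psi_0\|^2\le10N^2$. Write $\psi_0=\psi_\parallel+\psi_\perp$, where $\psi_\parallel$ is the projection on $\ker\mathcal M$. We show that these two parts give the two terms of (16).

**Size of the noiseless solution.** Let $\psi(\tau)=e^{\tau\mathcal M}\psi_0$ and $\xi(\tau)=\sinh(\tau\mathcal M)\psi_0$. Primes on vectors denote $\tau$-derivatives. Put $\Lambda(\tau)=\hat k-Ns^2$ and $\rho=1+\sqrt N|s|$. We first prove

$$
\|\Lambda\psi'\|\le C\sqrt N\,\rho .\tag{A.3}
$$

At fixed $I_B$, the eigenvalues of $\boldsymbol\sigma_1\cdot\boldsymbol\Sigma$ differ by $2J$, where $J=2I_B+1$. Therefore $\sinh(\tau\mathcal M)\sigma_{1z}=\mathcal M(\sigma_{1z}\sin(J\tau)/J)$. By Schur's lemma, the average of $e^{i\tau\mathbf n\cdot\boldsymbol\Sigma}$ over unit vectors $\mathbf n$ is $\sin(J\tau)/(Js)$. Expanding this exponential as $\prod_{j\ge2}(c+is\,\mathbf n\cdot\boldsymbol\sigma_j)$ gives

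$$
\frac{\sin J\tau}J=\sum_{2m\le N-1}\frac{(-1)^ms^{2m+1}c^{N-1-2m}}{(2m+1)!}\,\widehat{q^{2m}} .
$$

By (8), $\mathcal M(0,q^{2m}\mathbf e)=X_m+2m(N-2m)X_{m-1}$. Up to the normalization of $\psi_0$, the coefficient of $X_m$ in $\xi$ is thus

$$
\frac{(-1)^mk}{(k+1)!}\,\frac1s\,\frac{d}{d\tau}\bigl(s^{k+1}c^{N-k}\bigr),\qquad k=2m+2 .
$$

The vector $\beta(\tau)=\int_0^\tau\xi(u)\sin u\,du$ then has components proportional to $s^{k+1}c^{N-k}$. Consequently $[\hat k+1-(N+1)s^2]\beta=sc\,\beta'=s^2c\,\xi$. Differentiating and dividing by $s$, we get the exact identity

$$
\Lambda\xi=2(N+1)c\,\beta+(c^2-s^2)\xi+sc\,\xi'.\tag{A.4}
$$

For integers $|n|\ge2$, the inequality $|\sin n\tau|\le|ns|$ gives

$$
\Bigl|\int_0^\tau\sin u\,\sin nu\,du\Bigr|=\frac{|c\sin n\tau-ns\cos n\tau|}{n^2-1}\le\frac{3|s|}{|n|}.
$$

By (A.2), $\|\beta\|\le3|s|/\sqrt N$ and $\|\mathcal M\beta\|\le3|s|$. Also $\|\xi\|\le1$, the norms of $\xi'$ and $\mathcal M\xi$ are at most $\sqrt{2N}$, and those of $\xi''$ and $\mathcal M\xi'$ are at most $\sqrt{10}\,N$. Insert these bounds in (A.4), in its derivative and in its image under $\mathcal M$. The results are

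$$
\|\Lambda\xi\|\le C\rho,\qquad \|\Lambda\xi'\|\le C\sqrt N\rho,\qquad \|\mathcal M\Lambda\xi\|\le C\sqrt N\rho .
$$

A site of size $k$ has at most three bonds. Each changes the size by one and has squared matrix element at most $2Nk$. Hence

$$
\|[\hat k,\mathcal M]\xi\|^2\le CN\langle\xi,\hat k\xi\rangle\le CN\bigl(Ns^2+\|\Lambda\xi\|\bigr)\le CN\rho^2 .
$$

Since $\psi'=\xi'+\mathcal M\xi$, we have $\Lambda\psi'=\Lambda\xi'+\mathcal M\Lambda\xi+[\hat k,\mathcal M]\xi$. This proves (A.3).

**The pulse term.** Fix $K\ge1$, put $T=K/\sqrt N$, and define

$$
\chi(\tau)=\psi(\tau)-\frac1T\int_0^T\psi(\tau+u)\,du=-\int_0^T\Bigl(1-\frac uT\Bigr)\psi'(\tau+u)\,du .
$$

Then $\chi'=\mathcal M\chi$ and $\|\chi\|\le2$. By (A.2), $\|\chi(0)-\psi_\perp\|\le2/K$. The bound $|\sin^2(\tau+u)-s^2|\le u(2|s|+u)$, together with (A.3) and $\|\psi'\|=\sqrt{2N}$, gives $\|\Lambda\chi\|\le CK^3\rho$. By (A.1),

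$$
\|(\mathcal D-h(Ns^2))\chi\|\le CK^3\nu\rho .
$$

Direct integration shows that (17) equals $\int_0^th(N\sin^2\Omega t')\,dt'$. Duhamel's formula and the contractivity of $e^{t\mathcal G}$ now give, for all $t$,

$$
\|e^{t\mathcal G}\chi(0)-e^{-\Phi(t)}\chi(\Omega t)\|\le CK^3\,\nu\int_0^\infty e^{-\Phi}\bigl(1+\sqrt N|s|\bigr)\,dt'.\tag{A.5}
$$

Put $\delta=(\nu/(g\sqrt N))^{1/3}+N^{-1/2}$, which tends to zero. From $d\Phi/dt\ge\nu Ns^2/5$ we get $\Phi\ge\nu N\min(\Omega^2t^3,t)/C$, and so

$$
\nu\int_0^\infty e^{-\Phi}dt\le C\delta^2,\qquad \nu\int_0^\infty e^{-\Phi}Ns^2\,dt\le5 .
$$

By the Cauchy–Schwarz inequality, the right side of (A.5) is at most $CK^3\delta$ once $\delta\le1$. Choosing $K=\delta^{-1/4}$ yields

$$
\sup_{t\ge0}\|e^{t\mathcal G}\psi_\perp-e^{-\Phi(t)}e^{\Omega t\mathcal M}\psi_\perp\|\le C\delta^{1/4}.\tag{A.6}
$$

Since $\langle\psi_0,e^{\tau\mathcal M}\psi_\perp\rangle=C_N(\tau)+O(N^{-1})$, this gives the second term of (16).

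**The limiting comb.** For the first term it suffices to consider subsequences along which $\nu_1/\nu\to\theta\in[\frac23,1]$.

Identify each normalized site (9) with the normalized Hermite transform $e^{-\nabla^2/2}\mathbf f$ of its vector field, in $L^2$ of the standard Gaussian measure on $\mathbb R^3$. This transform turns $\mathbf q+\nabla$ into multiplication by $\mathbf q$. It turns the degree into the operator $\mathcal O=-\nabla^2+\mathbf q\cdot\nabla$, so that $\hat k=1+\mathcal O$. In the scalar product it induces on polynomials, $\partial_a$ is adjoint to $q_a$. Thus $Y_m$, which has $\mathbf q\cdot\mathbf f=0$, is orthogonal to the gradient $Z_m$, and the identification is isometric.

Let $\mathcal H$ be the closed span of these fields for all $m$. The curl formulas before (10) show that the antisymmetric operator $\mathbf q\times$ acts on $\mathcal H$ as a comb. It has the same signs as (10), and its squared elements are $\lim a_k/N$ and $\lim b_k/N$. Together with (12), this gives the entrywise limits

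$$
\mathcal M/\sqrt N\to\mathbf q\times,\qquad \mathcal D/\nu\to\theta+\mathcal O.\tag{A.7}
$$

The kernel $\mathcal K$ of $\mathbf q\times$ in $\mathcal H$ consists of the fields $u=\varphi(q)\,q_z\mathbf q/q^2$. Let $\mu$ be the probability measure proportional to $q^2e^{-q^2/2}dq$. Angular integration gives

$$
\|u\|^2=\frac13\!\int\!\varphi^2d\mu,\qquad \langle\psi_0,u\rangle=\frac13\!\int\!\varphi\,d\mu,\qquad \langle u,\mathcal Ou\rangle=\frac13\!\int\!\Bigl[(\partial_q\varphi)^2+\frac{4\varphi^2}{q^2}\Bigr]d\mu.\tag{A.8}
$$

In particular, the projection $u_0$ of $\psi_0$ on $\mathcal K$ has $\varphi=1$.

The polynomial fields in $\mathcal K$ are dense in the domain of the last form in (A.8). Indeed, finiteness of $\int\varphi^2q^{-2}d\mu$ allows us to cut off $\varphi$ near zero, and we may also cut off at infinity and smooth. The function $\varphi/q^2$ is then smooth and compactly supported. Its Hermite series has radial partial sums and converges faster than any power of the degree. After multiplication by $q_z\mathbf q$, it still converges in the form norm.

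Let $\mathcal A$ be the self-adjoint operator on $\mathcal K$ defined by this form. It acts on $\varphi$ as

$$
\mathcal A=-\partial_q^2-(2/q-q)\partial_q+4/q^2 .
$$

The Laguerre functions $q^\ell L_j^{(\ell+1/2)}(q^2/2)$, with $\ell(\ell+1)=4$, lie in the form domain and are complete. They are eigenfunctions with eigenvalues $\ell+2j$ (compare [11]). We expand $\varphi=1$ in them, using the Laguerre norms and

$$
\int_0^\infty y^{(\ell+1)/2}e^{-y}L_j^{(\ell+1/2)}(y)\,dy=\Gamma\Bigl(\frac{\ell+3}2\Bigr)\frac{(\ell/2)_j}{j!}.
$$

This gives

$$
\langle\psi_0,e^{-x\mathcal A}u_0\rangle=\frac13\sum_{j\ge0}\frac{\Gamma(\frac{\ell+3}2)^2\,[(\ell/2)_j]^2}{\Gamma(\frac32)\,j!\,\Gamma(j+\ell+\frac32)}\,e^{-(\ell+2j)x}=\frac13F(x).\tag{A.9}
$$

**The plateau term.** A polynomial field $v\in\mathcal K$ is a finite combination of $Y$ and $Z$ sites. Keep its $Y$ components, and choose each $Z_m$ component so that the $X_m$ component of its image under $\mathcal M$ vanishes. This is possible because $a_k/N=2/k\neq0$. We obtain vectors $v_N\in\ker\mathcal M$ supported on a fixed finite set of sites, with $v_N\to v$. By (A.2),

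$$
\|\psi_\parallel-v_N\|^2=w_0-2\langle\psi_0,v_N\rangle+\|v_N\|^2\to\|u_0-v\|^2 .
$$

Since $v$ can be arbitrarily close to $u_0$, it follows that $\psi_\parallel\to u_0$ in norm.

For $p>0$, let $u_N=(p-\mathcal G/\nu)^{-1}\psi_\parallel$, so that

$$
(p+\mathcal D/\nu)u_N-(\Omega/\nu)\mathcal Mu_N=\psi_\parallel.\tag{A.10}
$$

Taking the scalar product with $u_N$ and using (A.1) gives $\langle u_N,\hat ku_N\rangle\le100$. There are at most two sites of each size. Hence the sequence $u_N$ is precompact, and every limit point $u$ has $\langle u,\mathcal Ou\rangle<\infty$.

Multiply (A.10) by $\nu/(\Omega\sqrt N)\to0$ and take the limit componentwise. By (A.7), $\mathbf q\times u=0$, so $u\in\mathcal K$. Next take the scalar product of (A.10) with $v_N$, which removes the term with $\mathcal M$. In the limit,

$$
\langle v,(p+\theta+\mathcal O)u\rangle=\langle v,u_0\rangle
$$

for every polynomial $v\in\mathcal K$. By the density shown above, $u=(p+\theta+\mathcal A)^{-1}u_0$.

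By (A.9), the Laplace transforms of the functions $S_N(x)=\langle\psi_0,e^{x\mathcal G/\nu}\psi_\parallel\rangle$ therefore converge to that of $\frac13e^{-\theta x}F(x)$. These functions obey $|S_N(x)|\le e^{-x/10}$. They are equicontinuous, because $\mathcal Gv_N=-\mathcal Dv_N$ gives

$$
|S_N(x+y)-S_N(x)|\le2\|\psi_\parallel-v_N\|+y\,\|\hat kv_N\|,\qquad y\ge0,
$$

for every choice of $v$. The Arzelà–Ascoli theorem and the uniqueness of the Laplace transform imply $S_N(x)\to\frac13e^{-\theta x}F(x)$ uniformly on $[0,\infty)$. As $F$ decays exponentially, $\theta$ may be replaced by $\nu_1/\nu$. Setting $x=\nu t$ and adding (A.6) proves (16).

## References

[1] J. Baugh, A. Kleinhammes, D. Han, Q. Wang and Y. Wu, Science **294**, 1505 (2001).

[2] E. B. Fel'dman and M. G. Rudavets, JETP **98**, 207 (2004); arXiv:quant-ph/0306055.

[3] J.-M. Liu and G. Müller, Phys. Rev. B **44**, 12020 (1991).

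[4] R. A. Klemm and M. Ameduri, arXiv:cond-mat/0112236.

[5] M. Bortz and J. Stolze, arXiv:cond-mat/0610856; R. I. Nepomechie and X.-W. Guan, arXiv:1810.03937.

[6] E. B. Fel'dman and M. G. Rudavets, arXiv:quant-ph/0409076; see also E. B. Fel'dman and A. I. Zenchuk, arXiv:1107.5716.

[7] E. B. Fel'dman, G. B. Furman and S. D. Goren, Soft Matter **8** (2012), doi:10.1039/c2sm26326b.

[8] B. A. Chase and J. M. Geremia, Phys. Rev. A **78**, 052101 (2008).

[9] J. Basso, T. Bergamaschi, L. Lin, M. Ragone and K. D. Stubbs, arXiv:2607.21798.

[10] R. Kubo and T. Toyabe, in *Magnetic Resonance and Relaxation*, ed. R. Blinc (North-Holland, Amsterdam, 1967), p. 810.

[11] M. Wilkinson and A. Pumir, *Spherical Ornstein-Uhlenbeck processes*, arXiv:1105.4903.

[12] A. Abragam, *The Principles of Nuclear Magnetism* (Clarendon Press, Oxford, 1961), Ch. VIII.

[13] Z. Qi, T. Scaffidi and X. Cao, Phys. Rev. B **108**, 054301 (2023); N. De Ro, L. Piroli and A. Lerose, arXiv:2612.46790. The large-$N$ correspondence between symmetrized Pauli products and Hermite polynomials also appears in these works.

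[14] T. Schuster and N. Y. Yao, *Operator growth in open quantum systems*, arXiv:2208.12272.
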